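\documentclass[12pt, twoside, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Cmodsim}{\cC/{\sim}}
\newcommand{\wtil}[1]{\widetilde{#1}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adm}{adm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
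\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Equivalence classes of minus class groups]{On the monoid of equivalence classes of minus class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greither and Kataoka attached to a finite abelian group a monoid of admissible classes, which describes minus class groups of CM-fields up to equivalence.
They proved that it is free exactly when the group is cyclic or of prime-power order, and found its rank in these cases.
We give a short proof of this theorem that needs no decomposition theory of lattices.
Tate cohomology in degree zero shows that the expected basis is independent, and one explicit relation rules out freeness for all other groups.
We also give a direct proof of their theorem on minus class numbers in cyclic $p$-extensions.
\end{abstract}

\maketitle

\section{Introduction}

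This paper revisits the work of Greither and Kataoka \cite{GK2} on minus class groups.
Let $L$ be a CM-field, abelian over a totally real field $K$, and let $L^+$ be its maximal totally real subfield.
We write $G = \Gal(L/K)$ and $j \in G$ for complex conjugation.
Put $\Z' = \Z[1/2]$, and for a $G$-module $M$ let $M^-$ be the part of $\Z' \otimes_{\Z} M$ on which $j$ acts as $-1$.

Atsuta and Kataoka \cite{AK} computed the Fitting ideal of the $T$-modified minus class group $\Cl_L^{T,-}$ from an exact sequence that relates it to explicit modules attached to the ramified primes.
Greither and Kataoka \cite{GK1} then defined an equivalence relation $\sim$ that neglects cohomologically trivial modules, and expressed the class of $\Cl_L^{T,-}$ in terms of inertia groups and Frobenius elements.
In \cite{GK2} they studied the set of classes so obtained, and in \cite{GK3} they treated some nonabelian extensions.

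Our main purpose is to give a simpler proof of the structure theorem of \cite{GK2}, which we state in \S \ref{ss:intro1}.
By a separate argument we also simplify the proof of the class number theorem of that paper, stated in \S \ref{ss:intro2}.

\subsection{The structure theorem}\label{ss:intro1}

Let $\Gamma$ be a finite abelian group of odd order.
The classes of finite $\Z'[\Gamma]$-modules form a commutative monoid, which contains the submonoid $\cZ^{\adm}$ of \emph{admissible} classes.
By \cite[Theorem 1.2]{GK2}, these are exactly the classes of the modules $\Cl_L^{T,-}$ with $\Gal(L^+/K) \simeq \Gamma$.
That result explains the interest of $\cZ^{\adm}$; we neither use nor reprove it.
The algebraic definitions of $\cZ^{\adm}$ and of the finite set $\cT$ below are recalled in \S \ref{ss:adm}.

\begin{thm}[{\cite[Theorem 1.3]{GK2}}]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(1)]
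If $\Gamma$ is cyclic or has prime-power order, then the monoid $\cZ^{\adm}$ is free of rank $\# \cT$.
\item[(2)]
For every other $\Gamma$, the monoid $\cZ^{\adm}$ is not free.
\end{itemize}
\end{thm}

Like the original proof, ours also works over $\Z[\Gamma]$, with no parity condition on $\# \Gamma$.

The only earlier proof known to us is the one in \cite[\S\S 5--6]{GK2}.
There the generators of $\cZ^{\adm}$ are converted into lattices, which are computed and split according to characters.
The direct summands of the components are analyzed, so that the Krull--Schmidt theorem identifies $\cZ^{\adm}$ with the image of a combinatorial map $\beta$.
For (2), all irreducible elements of that image are then determined and counted.

We replace these steps by the following three observations.
\begin{itemize}
\item[(a)]
For a subgroup $P \subset \Gamma$ and a non-zero-divisor $f \in \Z_p[\Gamma/P]$, the class of $\Z_p[\Gamma/P]/(f)$ depends only on the ideal $(f, \# P)$.
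In case (1), this leaves $\# \cT$ generators.
\item[(b)]
Tate cohomology detects any relation among these generators.
One takes $\hat{H}^0$ of a maximal inertia group occurring in the relation, and multiplies by an integer that kills the contributions of all other inertia groups.
\item[(c)]
In case (2), the Brauer relation of a subgroup $(\Z/q\Z)^2$ gives an equation
\[
x_0 + q a = x_1 + \dots + x_{q+1} + q b
\]
in $\cZ^{\adm}$ with distinct irreducible elements $x_i$.
No free monoid admits such an equation.
\end{itemize}

Two short computations are taken from the earlier work and proved again here.
They are the exact sequence \eqref{eq:snake}, a special case of which appears in \cite[proof of Proposition 5.10]{GK2} following \cite{AK}, and Lemma \ref{lem:tate}, which is part of \cite[Lemma 5.9]{GK2}.
In \cite{GK2} the latter serves only to tell single generators apart; applying it to sums is what makes the study of direct summands unnecessary.
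Observation (a) is an elementary version of the argument with extension classes of lattices in \cite[Remark 5.11]{GK2} and \cite[\S 3.3]{GK3}.
The Brauer relation in (c) is classical (see \cite{BD}).
As a by-product, we confirm the conjecture made in \cite[Remark 6.4]{GK2} (see Remark \ref{rem:conj}).

\subsection{The class number theorem}\label{ss:intro2}

Let $p$ be an odd prime and $\ord_p$ the valuation with $\ord_p(p) = 1$.

\begin{thm}[{\cite[Theorem 1.1]{GK2}}]\label{thm:number}
Let $L^+/K$ be cyclic of degree $p^r$ with $r \geq 1$, and let $F$ be the quadratic extension of $K$ in $L$.
Assume that
\begin{itemize}
\item
$L$ contains no primitive $p$-th root of unity,
\item
exactly one prime $v$ of $K$ ramifies in $L^+/K$ and splits in $L/L^+$,
\item
this $v$ is totally ramified in $L^+/K$, and
\item
$p \nmid \# \Cl_F^-$.
\end{itemize}
Then $\ord_p(\# \Cl_L^-)$ is one of $r, 2r, \dots, (p-1)r$, or is at least $pr$.
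\end{thm}

The proof in \cite{GK2} combines the exact sequence of \cite{AK}, the passage to lattices, and genus theory.
Ours uses the cohomology of id\`eles and Nakayama's lemma, and does not involve $\sim$.
Both proofs end by evaluating one element at characters.

\subsection{Organization of this paper}

The definitions are collected in \S \ref{sec:review}.
Observations (a) and (b) are established in \S \ref{sec:key}, and Theorem \ref{thm:main} is deduced in \S \ref{sec:structure}.
The proof of Theorem \ref{thm:number} in \S \ref{sec:number} can be read on its own.

\section{Review of the definitions}\label{sec:review}

Until the end of \S \ref{sec:structure}, $\Gamma$ is a finite abelian group, written multiplicatively.
The coefficient ring $\Lambda$ is $\Z$ or $\Z'$, and in the second case $\# \Gamma$ is odd.
We write $H_p$ for the $p$-Sylow subgroup of a subgroup $H \subset \Gamma$, and ${}_p M = \Z_p \otimes_{\Z} M$ for a module $M$.
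We put $\nu_H = \sum_{\sigma \in H} \sigma$ and, over a ring in which $\# H$ is invertible, $e_H = \nu_H/\# H$.

\subsection{Equivalence and shift}

Let $\cC$ be the category of finite $\Lambda[\Gamma]$-modules.
A \emph{filling} of $M \in \cC$ is a module isomorphic to $M''/M'$, where $M' \subset M'' \subset M$ and both $M'$ and $M/M''$ are cohomologically trivial.
One writes $X \sim Y$ if $X$ and $Y$ are fillings of the same module.

We use two facts from \cite[\S\S 2--3]{GK1}, which set up the objects in Theorem \ref{thm:main}.
\begin{itemize}
\item
The relation $\sim$ is an equivalence relation, and the classes $[X]$ form a commutative monoid $\Cmodsim$ under direct sum.
\item
This monoid has an automorphism $\omega^1$ such that $\omega^1([X]) = [Y]$ whenever $0 \to Y \to M \to X \to 0$ is exact in $\cC$ and $M$ is cohomologically trivial.
\end{itemize}

For a filling as above, the maps $M \leftarrow M'' \to M''/M'$ induce isomorphisms on Tate cohomology.
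Hence, for each subgroup $H \subset \Gamma$, the $\Gamma$-module $\hat{H}^0(H, X)$ depends only on $[X]$ up to isomorphism (cf.\ \cite[Lemma 6.1]{GK1}).

\subsection{Admissible classes}\label{ss:adm}

A finite abelian group is \emph{elementary} if at most one of its Sylow subgroups is non-cyclic.

\begin{defn}
Let $\wtil{\cS}$ consist of the pairs $(I, \varphi)$ with $I \subset \Gamma$ a non-trivial elementary subgroup and $\varphi \in \Gamma/I$.
For such a pair, define $D \supset I$ by $D/I = \langle \varphi \rangle$, and put
\[
A_{I, \varphi} = \Lambda[\Gamma/I]/(1 - \varphi^{-1} + \# I).
\]
Let $\cZ \subset \Cmodsim$ be the submonoid generated by all $[A_{I, \varphi}]$, and put $\cZ^{\adm} = \omega^1(\cZ)$.
\end{defn}

No character of $\Gamma/I$ kills $1 - \varphi^{-1} + \# I$, so this element is a non-zero-divisor and $A_{I, \varphi}$ is finite.
As $\cZ^{\adm} \simeq \cZ$, we work with $\cZ$ from now on.

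\begin{defn}
\leavevmode
\begin{itemize}
\item[(1)]
The set $\cT$ consists of the tuples $(p, H, P, D^*)$, where $p$ is a prime, $H \subset \Gamma$ is a subgroup with $\Gamma/H$ cyclic of order prime to $p$, and $1 \neq P \subset D^* \subset \Gamma_p$ are subgroups with $D^*/P$ cyclic.
\item[(2)]
The set $\cB$ consists of the pairs $(P, D)$ of subgroups $1 \neq P \subset D \subset \Gamma$ such that $\# P$ is a prime power and $D/P$ is cyclic.
\end{itemize}
\end{defn}

The set $\cB$ is called $\cS''$ in \cite[\S 6.1]{GK2}, where it is noted that
\begin{equation}\label{eq:count}
\# \cB = \# \cT.
\end{equation}
To see this, fix $p$ and write $\Gamma = \Gamma_p \times \Delta$.
The pairs in $\cB$ with $P$ a $p$-group are the $(P, D^* \times C)$, where $P, D^*$ are as in (1) and $C \subset \Delta$ is cyclic.
The subgroups $H$ in (1) correspond to the cyclic subgroups of the character group of $\Delta$, which is isomorphic to $\Delta$.
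So there are as many $H$ as there are $C$.

\section{Two propositions on the generators}\label{sec:key}

We state the two key propositions in \S \ref{ss:key}, and prove them in \S \ref{ss:compare} and \S \ref{ss:tate} respectively.

\subsection{The statements}\label{ss:key}

\begin{prop}\label{prop:parts}
Let $(I, \varphi) \in \wtil{\cS}$ and let $p$ be a prime.
If $p \nmid \# I$, then $[{}_p A_{I, \varphi}] = 0$.
If $p \mid \# I$, then $[{}_p A_{I, \varphi}]$ depends only on the pair $(I_p, D)$.
\end{prop}

In the second case we denote this class by $x(I_p, D) \in \Cmodsim$.
A finite module is the direct sum of its $p$-parts, so
\begin{equation}\label{eq:dec}
[A_{I, \varphi}] = \sum_{p \mid \# I} x(I_p, D).
\end{equation}
If $(P, D) \in \cB$, then $x(P, D) = [A_{P, \varphi}]$ for any generator $\varphi$ of $D/P$, and so $x(P, D) \in \cZ$.

\begin{prop}\label{prop:indep}
For every $\Gamma$, the homomorphism $\N^{\cB} \to \cZ$ given by $(P, D) \mapsto x(P, D)$ is injective.
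\end{prop}

\subsection{Comparison of cyclic modules}\label{ss:compare}

\begin{lem}\label{lem:compare}
Let $p$ be a prime that is not invertible in $\Lambda$, let $P \subset \Gamma$ be a subgroup, and put $S = \Z_p[\Gamma/P]$.
If $f, g \in S$ are non-zero-divisors with $(f, \# P) = (g, \# P)$, then $S/(f) \sim S/(g)$.
\end{lem}

\begin{proof}
In a local ring, two generators of a principal ideal differ by a unit.
Since $S$ is a finite product of local rings, the same holds in $S/(\# P)$, and units of $S/(\# P)$ lift to units of $S$.
After multiplying $g$ by a unit, we may thus write $g = f + \# P \cdot c$ with $c \in S$.

Choose lifts $\wtil{f}, \wtil{c}$ of $f, c$ to $R = \Z_p[\Gamma]$.
Adding a suitable integer multiple of $\# P - \nu_P$ to $\wtil{f}$, we arrange that $\chi(\wtil{f}) \neq 0$ for all characters $\chi$ of $\Gamma$ that are non-trivial on $P$.
The element $\wtil{g} = \wtil{f} + \nu_P \wtil{c}$ lifts $g$ and agrees with $\wtil{f}$ at these characters.
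At the other characters, $\wtil{f}$ and $\wtil{g}$ take the nonzero values $\chi(f)$ and $\chi(g)$.
Hence both are units in $\Q_p[\Gamma]$, so $R/(\wtil{f})$ and $R/(\wtil{g})$ are finite and cohomologically trivial.

Multiplication by $\wtil{f}$ is injective on each term of the exact sequence of $\Z_p$-free modules
$0 \to S \xrightarrow{\nu_P} R \to R/(\nu_P) \to 0$.
Taking cokernels gives an exact sequence
\begin{equation}\label{eq:snake}
0 \to S/(f) \to R/(\wtil{f}) \to R/(\wtil{f}, \nu_P) \to 0.
\end{equation}
Thus $[S/(f)] = \omega^1([R/(\wtil{f}, \nu_P)])$, and likewise for $g$.
But $(\wtil{f}, \nu_P) = (\wtil{g}, \nu_P)$ by construction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parts}]
We may assume that $p$ is not invertible in $\Lambda$.
Put $P = I_p$ and $S = \Z_p[\Gamma/P]$.
Since $p \nmid \#(I/P)$, the idempotent $e_{I/P}$ splits the ring $S$ as $\Z_p[\Gamma/I] \times S'$.
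Let $f \in S$ have components $1 - \varphi^{-1} + \# I$ and $1$.
Then $f$ is a non-zero-divisor and $S/(f) = {}_p A_{I, \varphi}$.
As $\# P$ divides $\# I$, we have
\[
(f, \# P) = \Ker \bigl( S \to (\Z/\# P \Z)[\Gamma/D] \bigr).
\]
This ideal depends only on $(P, D)$, and by Lemma \ref{lem:compare} so does $[S/(f)]$.
If $P$ is trivial, the lemma applies with $g = 1$ and gives $[S/(f)] = 0$.
\end{proof}

\subsection{Independence via Tate cohomology}\label{ss:tate}

\begin{lem}\label{lem:tate}
For $(I, \varphi) \in \wtil{\cS}$ and a subgroup $H \subset \Gamma$, there is an isomorphism of $\Gamma$-modules
\[
\hat{H}^0(H, A_{I, \varphi}) \simeq (\Z/\#(I \cap H) \Z)[\Gamma/DH].
\]
\end{lem}

\begin{proof}
The group $H$ permutes the basis of $X = \Lambda[\Gamma/I]$, and every stabilizer is $I \cap H$.
Shapiro's lemma gives $H^1(H, X) = 0$.
The orbit sums form a basis of $X^H$, and $\nu_H X = \#(I \cap H) X^H$.
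Hence $\hat{H}^0(H, X) \simeq (\Z/\#(I \cap H) \Z)[\Gamma/IH]$.
By the cohomology sequence of $0 \to X \to X \to A_{I, \varphi} \to 0$, the module we want is the cokernel of $1 - \varphi^{-1} + \# I$ on $\hat{H}^0(H, X)$.
Since $\# I$ acts there as zero, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
Suppose that two distinct elements of $\N^{\cB}$ have the same image, and let $(n_{P, D}) \in \Z^{\cB}$ be their difference.
Choose $Q$ maximal under inclusion such that $n_{Q, D} \neq 0$ for some $D$, and abbreviate $n_D = n_{Q, D}$.
Let $p$ be the prime dividing $\# Q$, and put $m = \# Q/p$.

Let $M$ represent $x(P, D)$, where $(P, D) \in \cB$.
The order of every proper subgroup of $Q$ divides $m$, so Lemma \ref{lem:tate} gives
\[
m \hat{H}^0(Q, M) \simeq
\begin{cases}
\F_p[\Gamma/D] & (\text{if $Q \subset P$})\\
0 & (\text{otherwise}).
\end{cases}
\]
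For a subgroup $E \subset \Gamma$, the $E$-invariants of $\F_p[\Gamma/D]$ have dimension $[\Gamma : DE]$.
Apply the additive function $[M] \mapsto \ord_p \bigl( \# (m \hat{H}^0(Q, M))^E \bigr)$ to our relation.
By the maximality of $Q$, the result is
\begin{equation}\label{eq:orth}
\sum_D n_D [\Gamma : DE] = 0 \quad \text{for every subgroup $E \subset \Gamma$}.
\end{equation}

We finish with the classical argument for the independence of permutation characters induced from cyclic subgroups.
Give $\Q[\Gamma]$ the inner product for which $\Gamma$ is an orthonormal basis.
Then
\[
\langle e_D, e_E \rangle = \frac{\#(D \cap E)}{\# D \cdot \# E} = \frac{[\Gamma : DE]}{\# \Gamma}.
\]
By \eqref{eq:orth}, the element $z = \sum_D n_D e_D$ is orthogonal to every $e_E$, hence to itself.
So $z = 0$.
Now take $D$ maximal with $n_D \neq 0$, and $\sigma \in D$ generating $D/Q$.
Any subgroup containing $Q$ and $\sigma$ contains $D$.
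The coefficient of $\sigma$ in $z$ is therefore $n_D/\# D \neq 0$, a contradiction.
\end{proof}

\section{The structure of $\cZ^{\adm}$}\label{sec:structure}

We now prove Theorem \ref{thm:main}, treating (1) in \S \ref{ss:free} and (2) in \S \ref{ss:nonfree}.

\subsection{The case of cyclic groups and $p$-groups}\label{ss:free}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Every pair $(I_p, D)$ in \eqref{eq:dec} lies in $\cB$, because either $D$ is cyclic or $I_p = I$.
So the injection $\N^{\cB} \to \cZ$ of Proposition \ref{prop:indep} is surjective.
By \eqref{eq:count}, $\cZ$ is free of rank $\# \cT$.
\end{proof}

\subsection{The case of the remaining groups}\label{ss:nonfree}

We call an element of $\cZ$ \emph{irreducible} if it is nonzero and is not a sum of two nonzero elements of $\cZ$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
As $\Gamma$ is not cyclic, it has a subgroup $V \simeq (\Z/q\Z)^2$ for some prime $q$.
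As $\Gamma$ is not a $q$-group, it has a subgroup $P$ of prime order $p \neq q$.
Below, $C$ runs over the $q + 1$ subgroups of $V$ of order $q$.

\underline{Step 1.}
We construct a relation.
Put $W = \F_p[\Gamma/P]$.
For each subgroup $E \subset V$, the group $PE$ is elementary and ${}_p A_{PE, 1} = \F_p[\Gamma/PE] \simeq e_E W$.
Thus $x(P, PE) = [e_E W]$.

In $\F_p[V]$ we have $\sum_C e_C = 1 + q e_V$, and $e_C e_{C'} = e_V$ for $C \neq C'$.
So $e_V$ and the $e_C - e_V$ are orthogonal idempotents with sum $1$.
Since $e_C W = e_V W \oplus (e_C - e_V) W$, we obtain the Brauer relation
\[
W \oplus (e_V W)^{\oplus q} \simeq \bigoplus_C e_C W.
\]
Pass to classes and add $q \, x(V, PV)$ to both sides.
By \eqref{eq:dec} we have $[A_{PV, 1}] = x(P, PV) + x(V, PV)$, and hence
\begin{equation}\label{eq:relation}
x(P, P) + q \, [A_{PV, 1}] = \sum_C x(P, PC) + q \, x(V, PV).
\end{equation}
The pairs $(P, P)$, $(P, PC)$ and $(V, PV)$ belong to $\cB$, so every class in \eqref{eq:relation} lies in $\cZ$.

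\underline{Step 2.}
The function $h([M]) = \# \hat{H}^0(\Gamma, M)$ turns sums into products.
By Lemma \ref{lem:tate} we have $h([A_{I, \varphi}]) = \# I$, so $h > 1$ on all nonzero elements of $\cZ$.
On $x(P, P)$ and on each $x(P, PC)$ it takes the prime value $p$.
These elements are therefore irreducible, and they are distinct by Proposition \ref{prop:indep}.

If $\cZ$ were free, they would be distinct members of its basis.
Comparing the coefficients of $x(P, P)$ in \eqref{eq:relation} would then give $1 \equiv 0 \pmod{q}$.
So $\cZ$ is not free.
\end{proof}

\begin{rem}\label{rem:conj}
On a pair $(P, D) \in \cB$ with $P$ a $p$-group, the map $\beta$ of \cite{GK2} is the sum of all $(p, H, P, D_p) \in \cT$ with $H \supset D$.
It is conjectured in \cite[Remark 6.4]{GK2} that the resulting homomorphism $\N^{\cB} \to \N^{\cT}$ is injective for every $\Gamma$.
This follows from the last step of the proof of Proposition \ref{prop:indep}.

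Indeed, suppose that $\sum n_{P, D} \beta((P, D)) = 0$ with $n_{P, D} \in \Z$.
Fix $p$, $P$ and $D^*$, write $\Gamma = \Gamma_p \times \Delta$, and put $n_C = n_{P, D^* \times C}$ for cyclic $C \subset \Delta$.
For a character $\chi$ of $\Delta$, the coordinate of the relation at $(p, \Gamma_p \times \Ker(\chi), P, D^*)$ is $\chi(\sum_C n_C e_C)$.
Hence $\sum_C n_C e_C = 0$.
If some $n_C$ were nonzero, a generator of a maximal such $C$ would have nonzero coefficient in this sum.
\end{rem}

\section{Minus class numbers}\label{sec:number}

In this section we assume the hypotheses of Theorem \ref{thm:number}.
Put $\Gamma = \Gal(L/F)$, so that $G = \Gamma \times \langle j \rangle$, and put $M = {}_p \Cl_L^-$.
We determine the invariants and coinvariants of $M$ in \S \ref{ss:ideles}, and deduce the theorem in \S \ref{ss:number}.

\subsection{Invariants and coinvariants}\label{ss:ideles}

Let $C_L$ be the id\`ele class group of $L$.
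Let $U = \prod_w U_w$, where $U_w$ is the unit group of $L_w$ for finite $w$ and $U_w = L_w^{\times}$ for infinite $w$.
We use the following facts from class field theory \cite[Chapters VI--VII]{CF}.
\begin{itemize}
\item
We have $H^1(\Gamma, C_L) = 0$, and reciprocity identifies $\hat{H}^0(\Gamma, C_L)$ with $\Gamma$.
\item
Let $w$ be finite, with decomposition group $\Gamma_w$ and inertia group $I_w$ in $\Gamma$.
Reciprocity identifies $\hat{H}^0(\Gamma_w, U_w)$ with $I_w$, and the valuation sequence identifies $H^1(\Gamma_w, U_w)$ with $\Z/\# I_w \Z$.
\end{itemize}
These identifications are compatible with field automorphisms, which act on Galois groups by conjugation and on $\Z$ trivially.
The next computation is of a standard kind; compare \cite{Sch} and \cite{MSW}.

\begin{lem}\label{lem:cyclic}
We have $\nu_{\Gamma} M = 0$, and both $M^{\Gamma}$ and $M_{\Gamma}$ are cyclic of order $p^r$.
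\end{lem}

\begin{proof}
The action of $\nu_{\Gamma}$ factors through ${}_p \Cl_F^- = 0$.
Hence $M^{\Gamma} = \hat{H}^0(\Gamma, M)$ and $M_{\Gamma} = \hat{H}^{-1}(\Gamma, M)$.

The functor $X \mapsto {}_p X^-$ is exact and commutes with the Tate cohomology of $\Gamma$.
It kills $\cO_L^{\times}$, because $L$ has no primitive $p$-th root of unity, while roots of unity and real units generate a subgroup of index at most two \cite[Theorem 4.12]{Wa}.
So the exact sequence $1 \to \cO_L^{\times} \to U \to C_L \to \Cl_L \to 1$ yields
\[
0 \to {}_p U^- \to {}_p C_L^- \to M \to 0.
\]
Since $j$ centralizes the cyclic group $\Gamma$, all $\hat{H}^i(\Gamma, {}_p C_L^-)$ vanish.
Therefore $\hat{H}^{i-1}(\Gamma, M) \simeq \hat{H}^i(\Gamma, U)^-$ for $i = 0, 1$.

By Shapiro's lemma, $\hat{H}^i(\Gamma, U) \simeq \bigoplus_{\fp} \hat{H}^i(\Gamma_w, U_w)$, where $\fp$ runs over the primes of $F$ ramified in $L$, and $w$ is a prime above $\fp$.
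If $j$ fixes $\fp$, it fixes $w$, as $\# \Gamma$ is odd, and it acts trivially on that summand.
The only remaining $\fp$ are the two primes above $v$.
Their summands are cyclic of order $p^r$ and are exchanged by $j$.
So the minus part is cyclic of order $p^r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:number}}\label{ss:number}

Let $R = \Z_p[[t]]$ act on $M$, with $1 + t$ acting as a generator of $\Gamma$, and put $N = ((1 + t)^{p^r} - 1)/t$.
By Lemma \ref{lem:cyclic} and Nakayama's lemma, $M \simeq R/J$ for an ideal $J$ containing $N$.
Moreover, the constant terms of the elements of $J$ form the ideal $p^r \Z_p = N(0) \Z_p$.

Let $u \in R$ represent a generator of $M^{\Gamma}$, so that $tu \in J$.
Any $f \in J$ can be written as $f = cN + tg$ with $c \in \Z_p$ and $g \in R$.
Then $tg \in J$, so $g$ represents an element of $M^{\Gamma}$, that is, $g \in (u) + J$.
This shows $J = (N, tu) + tJ$, and Nakayama's lemma gives
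\[
M \simeq R/(N, tu).
\]

For $1 \leq i \leq r$, let $1 + \pi_i$ be a primitive $p^i$-th root of unity, and let $v_i$ be the valuation of $\Q_p(\pi_i)$ with $v_i(\pi_i) = 1$.
The ring $R/(N)$ is a $\Z_p$-order in the product of the totally ramified fields $\Q_p(\pi_i)$.
Taking the determinant of multiplication by $tu$ on it, we find
\[
\ord_p(\# M) = \sum_{i = 1}^r \bigl( 1 + v_i(u(\pi_i)) \bigr).
\]
Note that $v_i(p) \geq p - 1$ for all $i$.
If $u \in (p, t^{p-1})$, each term is at least $p$, so the sum is at least $pr$.
Otherwise $u$ is congruent modulo $p$ to $t^{\lambda}$ times a unit, for some $0 \leq \lambda \leq p - 2$.
Then $v_i(u(\pi_i)) = \lambda$ for all $i$, and the sum is $(\lambda + 1) r$.
This proves Theorem \ref{thm:number}. \qed

\begin{thebibliography}{9}

\bibitem{AK}
M.~Atsuta and T.~Kataoka.
Fitting ideals of class groups for CM abelian extensions.
\emph{Algebra Number Theory}, 17, 2023.

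\bibitem{BD}
A.~Bartel and T.~Dokchitser.
Brauer relations in finite groups.
\emph{J. Eur. Math. Soc.}, 17, 2015. arXiv:1103.2047.

\bibitem{CF}
J.~W.~S. Cassels and A.~Fr\"ohlich, editors.
\emph{Algebraic Number Theory}.
Academic Press, London, 1967.

\bibitem{GK1}
C.~Greither and T.~Kataoka.
Fitting ideals and various notions of equivalence for modules.
\emph{Manuscripta Math.}, 173, 2024.

\bibitem{GK2}
C.~Greither and T.~Kataoka.
On the Galois module structure of minus class groups.
arXiv:2404.11823, 2024.

\bibitem{GK3}
C.~Greither and T.~Kataoka.
Determining class groups as Galois modules up to equivalence for some nonabelian extensions.
arXiv:2508.15242, 2025.

\bibitem{MSW}
M.~Mishra, R.~Schoof, and L.~C. Washington.
Class groups of real cyclotomic fields.
arXiv:2011.07409, 2020.

\bibitem{Sch}
R.~Schoof.
Minus class groups of the fields of the $l$-th roots of unity.
\emph{Math. Comp.}, 67:1225--1245, 1998.

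\bibitem{Wa}
L.~C. Washington.
\emph{Introduction to Cyclotomic Fields}.
Graduate Texts in Mathematics 83. Springer, New York, second edition, 1997.

\end{thebibliography}

\end{document}
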